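\documentclass[12pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathop{\mathbb E}}
\def\MM{\mathsf M}
\def\KK{\mathsf K}
\def\LL{\mathsf L}
\def\cF{\mathcal F}
\def\into{\longrightarrow}
\DeclareMathOperator{\re}{Re}

\title{Finite chromatic numbers of \\ algebraic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $V \subseteq \CC^n$ be a variety, and let $c_0,\ldots,c_{k-1}$ be nonzero complex numbers whose sum is $0$. The $k$-element sets $\{a_0,\ldots,a_{k-1}\}$ with $\sum c_ia_i \in V$ are the edges of an algebraic hypergraph, which is a Cayley graph when $k=2$. For every rationally connected $V$, with arbitrary complex coefficients, we determine when its chromatic number is finite. This happens iff finitely many slabs missing the origin cover $V$, a condition that is decidable. The main step is a Furstenberg--S\'ark\"ozy theorem for rational functions over every algebraically closed field of characteristic~$0$.
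\end{abstract}

\maketitle

A tuple $c = \langle c_0,\ldots,c_{k-1}\rangle$ of nonzero complex numbers is {\it balanced} if $k \geq 2$ and $c_0 + \cdots + c_{k-1} = 0$. Given such a $c$ and an algebraic set $V \subseteq \CC^n$, let $H(V,c)$ be the $k$-hypergraph on $\CC^n$ whose edges are the $k$-element sets that can be listed as $a_0,\ldots,a_{k-1}$ with
$$
c_0a_0 + c_1a_1 + \cdots + c_{k-1}a_{k-1} \in V.
$$
The basic case is the {\it Cayley graph} $G(V) = H(V,\langle 1,-1\rangle)$. A coloring is {\it proper} if no edge is monochromatic, and the {\it chromatic number} $\chi(H)$ is the least number of colors in a proper coloring of $H$.

Once $\CC^n$ is identified with $\RR^{2n}$, each $H(V,c)$ is an algebraic hypergraph in the sense of Schmerl \cite{alg}. For every infinite $\kappa$, he characterized the algebraic hypergraphs with $\chi(H) \leq \kappa$, and in \cite{dec} he showed that this property is decidable. His results give $\chi(H)$ exactly, provided it is known to be infinite. They do not tell a finite chromatic number from $\aleph_0$. That is the distinction we will study.

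It can be a delicate one. Consider the hyperbolas
$$
V_\lambda = \{\langle x,y\rangle \in \CC^2 : (x-1)(y-1) = \lambda\}, \qquad \lambda \neq 0.
$$
None of the graphs $G(V_\lambda)$ contains an infinite complete graph. We will see that $\chi(G(V_\lambda))$ is finite when $\lambda \neq 1$, while $\chi(G(V_1)) = \aleph_0$. It is also $\aleph_0$ for the curve
$$
t \longmapsto \Big\langle \frac{1}{t-\theta_1}, \frac{1}{t-\theta_2}, \ldots, \frac{1}{t-\theta_n} \Big\rangle
$$
whenever $n \geq 2$ and $\theta_1,\ldots,\theta_n$ are distinct complex numbers.

Most earlier lower bounds concern Borel colorings. Bardestani and Mallahi-Karai \cite{bm1}, \cite{bm2} proved that the Cayley graphs of isotropic quadrics and of nondegenerate polynomial curves over $\RR$ or $\QQ_p$ have no finite Borel colorings, and they pointed out how difficult it is to remove the Borel assumption. For polynomial curves, arbitrary colorings can be treated by Weyl differencing; see \cite{br} for polynomial recurrence over fields. Madore \cite{mad} asked about the hyperbola $xy=1$, and Davies \cite{dav} deduced from a theorem of Graham \cite{gra} that its Cayley graph has infinite chromatic number. Thus, so does the unit-distance graph on $\CC^2$. That argument relies on the linear symmetries of the hyperbola about its center, and it does not apply to $V_1$. For the real unit-distance graph, the chromatic number has recently been shown to be $6$ or $7$ \cite{oai}. We will have nothing to add about exact finite values.

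A {\it slab} is a set $\{a \in \CC^n : |\ell(a) - 1| < 1/2\}$, where $\ell$ is a complex linear form. If finitely many slabs cover $V$, then coloring by stripes shows that $\chi(H(V,c))$ is finite. Our principal result, Theorem~2.2, is that {\em when $V$ is rationally connected, no coloring can succeed where stripes fail.} This covers all rational curves, all unirational varieties, and all hypersurfaces in $\CC^n$ of degree at most $n$ with smooth projective closure. Nothing is assumed about the field of definition. Allowing transcendental coefficients is also what leads, in Corollary~2.5, to finite witnesses whose size is bounded in terms of the degree of a curve, however its coefficients are chosen.

The lower bound comes from a recurrence theorem for rational curves, Theorem~1.1. Several ingredients of its proof are familiar. The passage from character sums to recurrence is that of Kamae and Mend\`es France \cite{km}, and the differencing is that of Weyl and van der Corput. A separation of continuous from discontinuous characters is also central to \cite{oai}, and the affine spaces attached to branches at infinity appear in the work of Peterzil and Starchenko \cite{ps} on flows in tori. The new ingredient is to average over {\em reparametrizations} of the curve that are close to the identity at finitely many marked points. Such an average cancels every character that is discontinuous in the directions of a chosen pole. The continuous characters that remain split over the marked points, and this forces positivity.

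Notation and quoted results are collected in \S0. The recurrence theorem is proved in \S1 and is applied to hypergraphs in \S2.

\bigskip

{\bf \S0.\@ Preliminaries.} Throughout, $K$ is an algebraically closed field of characteristic $0$.

The {\it polar space} of a Laurent series $\gamma = \sum_i \gamma_ix^i \in K((x))^n$ is the subspace of $K^n$ spanned by the $\gamma_i$ with $i<0$. We say that $\gamma$ is {\it centered} if $\gamma_0$ belongs to its polar space. A linear form $\ell$ vanishes on the polar space iff $\ell(\gamma)$ has no pole, and $\gamma$ is centered iff $\ell(\gamma)$ vanishes at $x=0$ for every such $\ell$. Hence, neither notion changes if $x$ is replaced by a nonzero power series without constant term.

If $F \in K(z)^n$ and $s \in K \cup \{\infty\}$, then $W_s(F)$ is the polar space of the expansion of $F$ at $s$. For nonconstant $f \in K(z)$,
\begin{equation}
W_s(F \circ f) = W_{f(s)}(F). \tag{0.1}
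\end{equation}
A {\it rational curve} is a nonconstant $R \in K(t)^n$. It is {\it centered} if its expansion at some point of $K \cup\{\infty\}$ is centered. Informally, $R$ either passes through the origin or is asymptotic to a linear subspace.

A {\it character} of an abelian group $A$ is any homomorphism from $A$ into the unit circle. The characters form a compact group. If $\nu$ is a finite measure on this group and $a \in A$, then $\widehat\nu(a) = \int \psi(a)\, d\nu(\psi)$. All measures are positive Borel measures, and their limits are weak$^*$ limits. We write $\EE$ for the average over a finite set.

Every countable abelian group $A$ has a {\it F\o lner sequence}: nonempty finite sets $\Phi_l$ such that $|\Phi_l \triangle (\Phi_l + a)|/|\Phi_l| \to 0$ for each $a \in A$. Translating each $\Phi_l$ arbitrarily gives another one. For bounded functions $\varphi$ on $Z = A$ and on $Z = \ZZ \times A$, respectively, let
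$$
\MM(\varphi) = \limsup_l \Big|\EE_{b \in \Phi_l} \varphi(b)\Big|, \qquad
\MM(\varphi) = \limsup_j \limsup_l \Big|\EE_{0 \leq i<j}\ \EE_{b \in \Phi_l} \varphi(i,b)\Big|.
$$
For $h \in Z$, let $\Delta_h\varphi(y) = \varphi(y+h)\overline{\varphi(y)}$. We will use van der Corput's lemma in the following form.

\bigskip

{\sc Lemma 0.1}: {\em Suppose that $|\varphi| = 1$ and $h_1,\ldots,h_L \in Z$. If
$$
\MM(\Delta_{q_1h_1}\cdots\Delta_{q_Lh_L}\varphi) = 0
$$
for all nonzero integers $q_1,\ldots,q_L$, then $\MM(\varphi) = 0$.}

\bigskip

{\it Proof}. By induction, we can assume that $L=1$. Replacing $\varphi$ by the average of its translates by $0,h_1,\ldots,(Q-1)h_1$ does not change $\MM(\varphi)$. By the Cauchy--Schwarz inequality,
$$
\MM(\varphi)^2 \leq Q^{-2}\sum_{q,q'<Q}\MM(\Delta_{(q-q')h_1}\varphi) = 1/Q
$$
for every $Q \geq 1$. \qed

\bigskip

Varieties are irreducible. A complex variety is {\it rationally connected} if, on some (equivalently, every) smooth projective model, two general points lie on a rational curve. Unirational varieties are rationally connected, and so are smooth hypersurfaces in $\PP^n$ of degree at most $n$; see \cite[Chaps.\@ IV \& V]{kol}. The next theorem is the case of a constant family in the weak approximation theorem of Hassett and Tschinkel \cite{ht}.

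\bigskip

{\sc Theorem 0.2}: {\em Suppose that $X$ is a smooth projective rationally connected complex variety, $\xi$ is a $\CC[[x]]$-point of $X$, and $N \geq 1$. Then there is a morphism $\PP^1 \into X$ whose expansion at $0$ agrees with $\xi$ modulo $x^N$.}

\bigskip

We also need Gallai's theorem (see \cite{grs}): for every finite $B \subseteq \CC^n$ and every integer $q \geq 1$, there is a finite $Y \subseteq \CC^n$ such that each $q$-coloring of $Y$ is constant on some set $a + mB \subseteq Y$, where $m$ is a positive integer.

\bigskip

{\bf \S1.\@ Rational Curves and Characters.} This section is devoted to the following theorem. No continuity is required of the characters in it.

\bigskip

{\sc Theorem 1.1}: {\em Suppose that $R \in K(t)^n$ is a centered rational curve, $X \subseteq K$ is a finite set containing all poles of $R$ in $K$, and $\varepsilon > 0$. There is a finitely supported probability measure $\sigma$ on $K \setminus X$ such that
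$$
\re \sum_t \sigma(t)\,\psi(R(t)) \geq -\varepsilon
$$
for every character $\psi$ of $K^n$.}

\bigskip

Five lemmas will precede the proof. We first make some reductions. After a M\"obius change of variable, $R$ is centered at $\infty$. Characters can be restricted to subgroups, so we may also assume that $K$ is countable and that the values of $R$ span $K^n$. Let $\theta_0 = \infty$, let $\theta_1,\ldots,\theta_e$ be the poles of $R$ in $K$, and let $W_j = W_{\theta_j}(R)$. Write
\begin{equation}
R = P + R_1, \tag{1.1}
\end{equation}
where $P$ is a polynomial and $R_1(\infty) = 0$. Since $R$ is centered at $\infty$, {\em all} coefficients of $P$, including its constant term, are in $W_0$. Partial fractions then show that $W_0 + \cdots + W_e = K^n$.

Let $\Gamma$ be the group of characters of $K(z)^n$. It is compact and metrizable. If $T \subseteq K$ is finite and $r \geq 1$, let $I_r(T)$ be the set of rational functions vanishing to order at least $r$ at each point of $T$. (Thus, $I_r(\varnothing) = K(z)$.) For a subspace $W \subseteq K^n$, let $C_T(W)$ be the set of those $\psi \in \Gamma$ for which there is $r$ such that
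$$
\psi(gp) = 1 \quad \mbox{whenever } g \in I_r(T) \mbox{ and } p \in W.
$$
These are the characters that are {\it $T$-continuous on $W$}. Each $C_T(W)$ is an increasing union of closed subgroups of $\Gamma$, and $C_T(W+W') = C_T(W) \cap C_T(W')$.

\bigskip

{\sc Lemma 1.2}: {\em Suppose that $p \in K^n$ and $\psi \in \Gamma \setminus C_T(Kp)$. Let
$$
Q(b) = wb^mp + \sum_{i<m} b^iF_i,
$$
where $m \geq 1$, $0 \neq w \in K(z)$ and $F_i \in K(z)^n$. Then $\EE_{b \in \Phi_l}\psi(Q(b)) \to 0$ for every $N \geq 1$ and every F\o lner sequence $\langle\Phi_l\rangle$ of $I_N(T)$.}

\bigskip

{\it Proof}. Let $\eta = \prod_{s \in T}(z-s)^N$ and $\varphi(b) = \psi(Q(b))$. If $q_1,\ldots,q_{m-1}$ are nonzero integers, then $\Delta_{q_1\eta}\cdots\Delta_{q_{m-1}\eta}\varphi$ is a constant multiple of the character
$$
b \longmapsto \psi\big(m!\,q_1\cdots q_{m-1}\,\eta^{m-1}w\,b\,p\big)
$$
of $I_N(T)$. This character is nontrivial, since any nonzero multiple of $I_N(T)$ contains some $I_r(T)$. Hence, its averages along $\langle\Phi_l\rangle$ tend to $0$. Apply Lemma~0.1. \qed

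\bigskip

For the next two lemmas, fix a nonempty finite set $S \subseteq K$ of {\it marked points}, and write $I_r$ for $I_r(S)$. For $N \geq 2$, let
$$
\cF_N = \{f \in K(z) : f - z \in I_N\}.
$$
This set is closed under composition. Each $f \in \cF_N$ is nonconstant and fixes the marked points. Consequently, $g \circ f \in I_r$ whenever $g \in I_r$, and $W_s(F \circ f) = W_s(F)$ whenever $s \in S$. Also, given $F \in K(z)^n$ and $r$, if $N$ is large enough, then
\begin{equation}
F \circ f - F \in (I_r)^n \quad \mbox{for all } f \in \cF_N. \tag{1.2}
\end{equation}

Consider $s \in S$ and $N \geq 2$. Let $u = 1/(z-s)$ and $\eta = \prod_{s' \in S}(z-s')^N$. For $i \in \ZZ$ and $b \in I_N$, define $f = f^{s,N}_{i,b}$ by
$$
\frac{1}{f-s} = U(i,b), \qquad \mbox{where } U(i,b) = \frac{u+b}{1+i\eta}.
$$
Since $U(i,b)/u \in 1 + I_N$, we have $f \in \cF_N$. Choose a F\o lner sequence of each $I_N$, and let $\MM$ be the corresponding functional for $\ZZ \times I_N$.

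\bigskip

{\sc Lemma 1.3}: {\em Suppose that $s \in S$, $F \in K(z)^n$ and $\psi \in \Gamma \setminus C_S(W_s(F))$. For all sufficiently large $N$, the function $\varphi(i,b) = \psi(F \circ f^{s,N}_{i,b})$ satisfies $\MM(\varphi) = 0$.}

\bigskip

{\it Proof}. As $K$ is algebraically closed, $F$ has a partial fraction decomposition in the variable $u$,
$$
F = \sum_{m=0}^d u^mp_m + \sum_{c \in D} P_c\Big(\frac{1}{u-c}\Big),
$$
where $D \subseteq K$ is finite and each $P_c$ is a polynomial with coefficients in $K^n$. The vectors $p_1,\ldots,p_d$ span $W_s(F)$. Composing with $f^{s,N}_{i,b}$ replaces $u$ by $U = U(i,b)$.

Let $m \geq 1$ be the largest index such that $\psi \notin C_S(Kp_m)$. For $m < m' \leq d$, we have $U^{m'} - u^{m'} \in I_{N-d}$. So, if $N$ is large enough, $\psi(U^{m'}p_{m'})$ does not depend on $\langle i,b\rangle$. Fix such an $N$.

Next, we remove the other poles. For $c \in D$, let $h_c = \langle 1,c\eta\rangle \in \ZZ \times I_N$. In the formula
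$$
\frac{1}{U-c} = \frac{1+i\eta}{u+b-c(1+i\eta)},
$$
the denominator is unchanged when $h_c$ is added to $\langle i,b\rangle$. Thus, $P_c(1/(U-c))$ is a polynomial of degree at most $\deg P_c$ along each line in the direction $h_c$. It is annihilated by any $1 + \deg P_c$ differences in that direction.

List the $h_c$ as $h_1,\ldots,h_L$, repeating each $h_c$ exactly $1+\deg P_c$ times, and let $q_1,\ldots,q_L$ be nonzero integers. Since differences commute, for each fixed $i$ the function
$$
b \longmapsto \Delta_{q_1h_1}\cdots\Delta_{q_Lh_L}\varphi(i,b)
$$
is a constant multiple of $\psi(Q_i(b))$, where $Q_i$ is the corresponding difference of $\sum_{m' \leq m}U^{m'}p_{m'}$. Now $Q_i$ is a polynomial in $b$ of degree at most $m$. Its coefficient of $b^m$ is $\eta^{-m}\rho(i + 1/\eta)\,p_m$, where
$$
\rho(y) = \sum_{A \subseteq \{1,\ldots,L\}} (-1)^{L-|A|}\Big(y + \sum_{a \in A}q_a\Big)^{-m} \in \QQ(y).
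$$
As $y \to \infty$, the function $\rho(y)$ is asymptotic to $q_1\cdots q_L$ times the $L$-th derivative of $y^{-m}$, so $\rho \neq 0$. Since $i + 1/\eta$ is transcendental over $K$, it follows that $\rho(i+1/\eta) \neq 0$.

By Lemma~1.2, the averages of $\psi(Q_i(b))$ over $b$ tend to $0$ for each $i$. Therefore, $\MM(\Delta_{q_1h_1}\cdots\Delta_{q_Lh_L}\varphi) = 0$, and Lemma~0.1 completes the proof. \qed

\bigskip

Lemma~1.3 deals with one pole at a time. To deal with several, we turn the averages into operators that can be composed.

\bigskip

{\sc Lemma 1.4}: {\em For each $s \in S$, there is an additive, mass-preserving operator $\KK_s$ on the finite measures on $\Gamma$ such that the following hold for all $\nu$, all $F \in K(z)^n$ and all subspaces $W \subseteq K^n$.}

\begin{itemize}
\item[(a)] {\em $\widehat{\KK_s\nu}(F)$ is in the closed convex hull of $\{\widehat\nu(F \circ f) : f \in \cF_2\}$.}
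\item[(b)] {\em $(\KK_s\nu)(C_S(W)) \geq \nu(C_S(W))$.}
\item[(c)] {\em If $\nu$ is concentrated on $C_S(K^n)$, then $\KK_s\nu = \nu$.}
\item[(d)] {\em If $\nu(C_S(W)) = 0$ and $W_s(F) = W$, then $\widehat{\KK_s\nu}(F) = 0$.}
\end{itemize}

\bigskip

{\it Proof}. A nonconstant $f \in K(z)$ induces the continuous map of $\Gamma$ that sends $\psi$ to the character $F \mapsto \psi(F \circ f)$. Let $f^*\nu$ be the image of $\nu$ under this map, so that $\widehat{f^*\nu}(F) = \widehat\nu(F \circ f)$. Define
$$
\KK_s\nu = \lim_N \lim_j \lim_l \ \EE_{0 \leq i<j}\ \EE_{b \in \Phi_l}\ (f^{s,N}_{i,b})^*\nu,
$$
where $\langle\Phi_l\rangle$ is the chosen F\o lner sequence of $I_N$ and the limits are taken along a fixed nonprincipal ultrafilter. They exist because the measures of a given mass form a compact space. Clearly, $\KK_s$ is additive, preserves mass and satisfies (a).

Let $A_r$ be the closed group of characters that are trivial on all $gp$ with $g \in I_r$ and $p \in W$. Each $f \in \cF_2$ maps $A_r$ into itself, so $(f^*\nu)(A_r) \geq \nu(A_r)$. As $A_r$ is closed, this inequality survives averages and limits. Letting $r \to \infty$ gives (b).

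If $\nu$ is concentrated on $C_S(K^n)$, then (1.2) shows that
$$
\sup_{f \in \cF_N}|\widehat\nu(F \circ f) - \widehat\nu(F)| \into 0 \quad \mbox{as } N \to \infty.
$$
So $\KK_s\nu$ and $\nu$ have the same Fourier coefficients, proving (c).

Finally, three applications of Fatou's lemma give
$$
|\widehat{\KK_s\nu}(F)| \leq \int \limsup_N \limsup_j \limsup_l \Big|\EE_{0 \leq i<j}\ \EE_{b \in \Phi_l}\psi(F \circ f^{s,N}_{i,b})\Big|\, d\nu(\psi).
$$
Under the hypothesis of (d), the integrand is $0$ almost everywhere by Lemma~1.3. \qed

\bigskip

We turn to the continuous characters. From now on, $M$ is a positive integer, and $S$ consists of distinct points
$$
s_* \quad \mbox{and} \quad s_{\alpha,\beta,j} \qquad (1 \leq \alpha,\beta \leq M,\ 1 \leq j \leq e).
$$
To use Lemma~1.4(d), we will need every $\theta_j$ to be the image of a marked point. The next lemma shows that this can be arranged at little cost. It is here that we use that $R$ is centered.

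\bigskip

{\sc Lemma 1.5}: {\em Suppose that $\lambda$ has mass at most $1$ and is concentrated on $C_S(K^n)$. There is a nonconstant $f \in K(z)$ such that $\{\theta_0,\ldots,\theta_e\} \subseteq f[S]$ and $\re\widehat\lambda(R \circ f) \geq -4/M$.}

\bigskip

{\it Proof}. We will repeatedly use that a rational function can be chosen to approximate given Laurent series at finitely many points.

Choose $r \geq 1$ so that the characters that are nontrivial on $(I_r)^n$ have $\lambda$-measure at most $1/M$. Let $\lambda'$ be the restriction of $\lambda$ to the other characters. Let $\Gamma_0 = C_\varnothing(W_0)$, the group of characters trivial on all $gp$ with $g \in K(z)$ and $p \in W_0$.

For each $\alpha$, let $T_\alpha$ be the set of all $s_{\alpha,\beta,j}$, and let $E_\alpha = C_{T_\alpha}(W_0) \setminus \Gamma_0$. If $\alpha \neq \alpha'$, then $I_{r'}(T_\alpha) + I_{r'}(T_{\alpha'}) = K(z)$ for every $r'$. Hence, the $E_\alpha$ are pairwise disjoint, and we can fix $\alpha$ such that $\lambda(E_\alpha) \leq 1/M$.

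For each $\beta$, choose $v_\beta \in K(z)^n$ so that
$$
v_\beta - R_1(\theta_j + z - s_{\alpha,\beta,j})
$$
vanishes to order at least $r$ at $s_{\alpha,\beta,j}$ for $1 \leq j \leq e$, while $v_\beta$ vanishes to order at least $r$ at every other marked point. Let $y_\beta = v_1 + \cdots + v_\beta$ for $0 \leq \beta \leq M$, and let $\lambda_0$ be the restriction of $\lambda'$ to $\Gamma_0$. Then
$$
0 \leq \int\Big|\sum_{\beta=0}^M\psi(y_\beta)\Big|^2d\lambda_0(\psi) \leq M+1 + 2\sum_{\beta<\beta'}\re\widehat{\lambda_0}(y_{\beta'} - y_\beta).
$$
So there are $\beta < \beta'$ such that $v = y_{\beta'} - y_\beta$ satisfies
\begin{equation}
\re\widehat{\lambda_0}(v) \geq -1/M. \tag{1.3}
\end{equation}
Let $T$ be the set of all $s_{\alpha,\gamma,j}$ with $\beta < \gamma \leq \beta'$.

For each $N$, choose $f_N \in K(z)$ that agrees with $\theta_j + z - s$ modulo $(z-s)^N$ at each $s = s_{\alpha,\gamma,j} \in T$. Choose a F\o lner sequence $\langle\Phi^N_l\rangle$ of $I_N(T)$ such that, for every $b \in \Phi^N_l$, the function $f_N + b$ has a pole of order at least $r$ at each point of $S \setminus T$. This can be done by translating the sets of any F\o lner sequence by members of $I_N(T)$ that have poles of high order on $S \setminus T$.

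Consider such an $f = f_N + b$, with $N$ large. It is nonconstant, $f(s_*) = \theta_0$, and $f$ takes each of the values $\theta_1,\ldots,\theta_e$ on $T$. Since $R_1(\infty) = 0$, we also have $R_1 \circ f - v \in (I_r)^n$. By (1.1),
\begin{equation}
\psi(R \circ f) = \psi(v)\,\psi(P \circ f) \quad \mbox{for $\lambda'$-almost all } \psi. \tag{1.4}
\end{equation}
If $\psi \in \Gamma_0$, then $\psi(P \circ f) = 1$, as all coefficients of $P$ are in $W_0$.

Suppose that $\psi \notin \Gamma_0 \cup E_\alpha$. Then $\psi \notin C_T(W_0)$, since $T \subseteq T_\alpha$. Write $P = \sum_m t^mp_m$, and let $m \geq 1$ be the largest index such that $\psi \notin C_T(Kp_m)$. For $m' > m$, the difference $(f_N+b)^{m'} - f_N^{m'}$ is in $I_N(T)$. So, for large $N$, the terms of degree above $m$ contribute a factor to $\psi(P \circ f)$ that does not depend on $b$. Lemma~1.2 now gives
$$
\lim_l \EE_{b \in \Phi^N_l}\psi\big(P \circ (f_N+b)\big) = 0
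$$
for all sufficiently large $N$. By Fatou's lemma, there are a large $N$ and an $l$ such that
\begin{equation}
\int_{\Gamma \setminus (\Gamma_0 \cup E_\alpha)}\Big|\EE_{b \in \Phi^N_l}\psi\big(P \circ (f_N+b)\big)\Big|\,d\lambda'(\psi) \leq 1/M. \tag{1.5}
\end{equation}

Each of $\lambda - \lambda'$ and the part of $\lambda'$ on $E_\alpha$ has mass at most $1/M$. Together with (1.3)--(1.5), this shows that the average of $\re\widehat\lambda(R \circ (f_N+b))$ over $b \in \Phi^N_l$ is at least $-4/M$. Some $f = f_N + b$ is then as required. \qed

\bigskip

The operators $\KK_s$ can turn discontinuous characters into continuous ones. So we apply them until they have nearly stopped doing this, and only then invoke Lemma~1.5.

\bigskip

{\sc Lemma 1.6}: {\em For every probability measure $\nu$ on $\Gamma$, there is a nonconstant $f \in K(z)$ such that $\re\widehat\nu(R \circ f) \geq -6/M$.}

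\bigskip

{\it Proof}. Let $C_j = C_S(W_j)$ for $j \leq e$. Then $C_0 \cap \cdots \cap C_e = C_S(K^n)$. Let $\mathcal D$ be the set of measures obtained from $\nu$ by applying finitely many of the operators $\KK_s$. Choose $\nu_1 \in \mathcal D$ so that
\begin{equation}
\sum_{j \leq e}\nu'(C_j) \leq \sum_{j \leq e}\nu_1(C_j) + 1/M \quad \mbox{for all } \nu' \in \mathcal D. \tag{1.6}
\end{equation}
Write $\nu_1 = \lambda + \rho_0 + \cdots + \rho_e$, where $\lambda$ is the restriction of $\nu_1$ to $C_S(K^n)$ and $\rho_j$ is its restriction to $(C_0 \cap \cdots \cap C_{j-1}) \setminus C_j$.

Apply Lemma~1.5 to $\lambda$ to get $f$, and let $F = R \circ f$. Choose $s_0,\ldots,s_e \in S$ with $f(s_j) = \theta_j$. By (0.1), $W_{s_j}(F) = W_j$. Let
$$
\LL_j = \KK_{s_{j-1}}\cdots\KK_{s_1}\KK_{s_0}, \qquad \LL = \LL_{e+1}, \qquad \delta_j = (\LL_j\rho_j)(C_j),
$$
where $\LL_0$ is the identity.

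Let $\rho'_j$ be the restriction of $\LL_j\rho_j$ to $\Gamma \setminus C_j$. By Lemma~1.4(d), the Fourier coefficients of $\KK_{s_j}\rho'_j$ vanish at every $F'$ with $W_{s_j}(F') = W_j$. The set of such $F'$ is closed under composition with members of $\cF_2$, so by Lemma~1.4(a) this vanishing persists when the remaining operators are applied. The rest of $\LL_j\rho_j$ has mass $\delta_j$. Therefore,
$$
|\widehat{\LL\rho_j}(F)| \leq \delta_j.
$$

Since $\rho_j(C_j) = 0$, Lemma~1.4(b) gives
$$
(\LL\nu_1)(C_j) = (\LL\rho_j)(C_j) + \big(\LL(\nu_1 - \rho_j)\big)(C_j) \geq \delta_j + \nu_1(C_j).
$$
Hence, $\sum_j\delta_j \leq 1/M$ by (1.6). By Lemma~1.4(c), $\LL\lambda = \lambda$. It follows that $\re\widehat{\LL\nu_1}(F) \geq -5/M$.

As $\LL\nu_1 \in \mathcal D$, repeated use of Lemma~1.4(a) yields $g \in \cF_2$ such that $\re\widehat\nu(F \circ g) \geq -6/M$. Then $f \circ g$ is as required. \qed

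\bigskip

{\it Proof of Theorem~1.1}. Let $\mathcal P$ be the convex hull of the continuous functions $\psi \mapsto \re\psi(R \circ f)$ on $\Gamma$, where $f$ ranges over the nonconstant members of $K(z)$. Suppose that no member of $\mathcal P$ is everywhere greater than $-\varepsilon$. By the Hahn--Banach and Riesz theorems, there is a probability measure $\nu$ on $\Gamma$ such that $\int g\,d\nu \leq -\varepsilon$ for all $g \in \mathcal P$. This contradicts Lemma~1.6 when $6/M < \varepsilon$.

Thus, there are nonconstant $f_1,\ldots,f_m$ and positive weights $\sigma_1,\ldots,\sigma_m$, with sum $1$, such that $\re\sum_i\sigma_i\,\psi(R \circ f_i) > -\varepsilon$ for all $\psi \in \Gamma$. Choose $z_0 \in K$ so that each $f_i(z_0)$ is in $K \setminus X$. Given a character of $K^n$, compose it with evaluation at $z_0$. This gives a character of the group of those $F \in K(z)^n$ that are regular at $z_0$, and it extends to a member of $\Gamma$. So the measure that puts weight $\sigma_i$ at $f_i(z_0)$ is as required. \qed

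\bigskip

We now drop the reductions made for the proof of Theorem~1.1 and record the resulting Furstenberg--S\'ark\"ozy theorem.

\bigskip

{\sc Corollary 1.7}: {\em Suppose that $R \in K(t)^n$ is a centered rational curve and $Y \subseteq K^n$ is finite.}

(a) {\em If $\mu$ is a translation-invariant, finitely additive probability measure on the subsets of $K^n$, $A \subseteq K^n$ and $\varepsilon > 0$, then there is $t \in K$ such that $R(t) \in K^n \setminus Y$ and}
$$
\mu\big(A \cap (A - R(t))\big) \geq \mu(A)^2 - \varepsilon.
$$

(b) {\em For every coloring of $K^n$ with finitely many colors, there are $a \in K^n$ and $t \in K$ such that $R(t) \in K^n \setminus Y$ and the points $a$ and $a + R(t)$ have the same color.}

\bigskip

{\it Proof}. Let $K_0 \subseteq K$ be a countable algebraically closed subfield containing the coefficients of $R$. By Bochner's theorem, there is a measure $\nu$ of mass $\mu(A)$ on the characters of $K_0^n$ such that $\widehat\nu(v) = \mu(A \cap (A-v))$. For every nonempty finite $\Phi \subseteq K_0^n$,
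$$
\int\Big|\EE_{v \in \Phi}\psi(v)\Big|^2d\nu(\psi) = \int\Big(\EE_{v \in \Phi}1_A(a+v)\Big)^2d\mu(a) \geq \mu(A)^2.
$$
Letting $\Phi$ run through a F\o lner sequence, we see that the trivial character has $\nu$-measure at least $\mu(A)^2$.

Only finitely many $t$ have $R(t) \in Y$. Include them in $X$, and apply Theorem~1.1 over $K_0$. Integrating its inequality against $\nu$ gives $\sum_t\sigma(t)\widehat\nu(R(t)) \geq \mu(A)^2 - \varepsilon$, proving (a). Every abelian group has such a measure $\mu$, and some color class has positive measure, so (b) follows. \qed

\bigskip

{\bf \S2.\@ Algebraic Hypergraphs.} In this section we pass from curves to varieties and from characters to colorings. Theorem~2.2 is the characterization of finite colorability.

If $y_1,\ldots,y_n$ are linear coordinates on $\CC^n$ and $1 \leq p \leq n$, let
$$
\pi_p(y) = \langle y_2/y_1,\ y_3/y_2,\ \ldots,\ y_p/y_{p-1},\ 1/y_p,\ y_{p+1},\ \ldots,\ y_n\rangle.
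$$
This is an automorphism of the open set where $y_1y_2\cdots y_p \neq 0$, and $\pi_p[V]$ will denote the image of the part of $V$ in that set. Let $\pi_0$ be the identity.

\bigskip

{\sc Lemma 2.1}: {\em Suppose that $V \subseteq \CC^n$ is a rationally connected variety of positive dimension. Each of the following implies the next$:$}

\begin{itemize}
\item[(a)] {\em $V$ is not covered by finitely many slabs$;$}
\item[(b)] {\em for some linear coordinates and some $p \leq n$, the origin is in the closure of $\pi_p[V];$}
\item[(c)] {\em $V$ has a nonconstant centered $\CC((x))$-point$;$}
\item[(d)] {\em some centered rational curve lies in $V$.}
\end{itemize}

\bigskip

{\it Proof}. (a) $\Longrightarrow$ (b): Take an ultrafilter on $V$ that contains the complement of each slab. Limits will be along this ultrafilter. A linear form $\ell$ cannot have a finite nonzero limit $\lambda$, for then the ultrafilter would contain the slab of $\ell/\lambda$. So every linear form tends to $0$ or to $\infty$.

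Let $y_{p+1},\ldots,y_n$ be a basis of the space of forms that tend to $0$, and extend it by $y_1,\ldots,y_p$ to a basis of all linear forms. Every nontrivial combination of $y_1,\ldots,y_p$ tends to $\infty$. Reorder these so that $y_i/y_1$ has a finite limit for $2 \leq i \leq p$, and subtract multiples of $y_1$ to make these limits $0$. Repeat with $y_2,\ldots,y_p$, and so on. In the resulting coordinates, $\pi_p(y)$ tends to the origin.

(b) $\Longrightarrow$ (c): The set $\pi_p[V]$ is irreducible, locally closed and of positive dimension. So its closure contains an irreducible curve that passes through the origin and meets $\pi_p[V]$. A branch of this curve at the origin is a nonconstant $\CC((x))$-point of $\pi_p[V]$, all of whose coordinates vanish at $x=0$. Let $\gamma$ be its preimage under $\pi_p$. The first $p$ coordinates of $\gamma$ have poles of distinct orders, and the others vanish at $x=0$. Hence, $\gamma$ is centered.

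(c) $\Longrightarrow$ (d): Let $\gamma$ be as in (c). Let $\overline V$ be the closure of $V$ in $\PP^n$, and let $\pi : X \into \overline V$ be a resolution of singularities with $X$ projective. The map $\pi$ is surjective, and the field of Puiseux series is algebraically closed. So, after replacing $x$ by a power of $x$, we can lift $\gamma$ to a $\CC((x))$-point of $X$. This is a $\CC[[x]]$-point $\xi$, since $X$ is projective.

By Theorem~0.2, there are morphisms $g : \PP^1 \into X$ that agree with $\xi$ to any given order at $0$. If the order is high enough, then $\pi \circ g$ is not contained in the hyperplane at infinity, and its affine coordinates agree with those of $\gamma$ to any given order. Thus, we can arrange that $\pi \circ g$ is nonconstant and has the same polar part and constant term as $\gamma$. It is then a centered rational curve in $V$. \qed

\bigskip

{\sc Theorem 2.2}: {\em Suppose that $V \subseteq \CC^n$ is a rationally connected variety of positive dimension and that $c$ is balanced. The following are equivalent$:$

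\begin{itemize}
\item[$(1)$] $\chi(H(V,c))$ is finite$;$
\item[$(2)$] $H(V,c)$ has a proper coloring with finitely many colors, each color class being a Borel set$;$
\item[$(3)$] $V$ is covered by finitely many slabs$;$
\item[$(4)$] no centered rational curve lies in $V$.
\end{itemize}}

\bigskip

{\it Proof}. Lemma~2.1 gives $(4) \Longrightarrow (3)$, and $(2) \Longrightarrow (1)$ needs no argument.

$(3) \Longrightarrow (2)$: Color a point $a$ by the tuple of residues
$$
\lfloor 2k\re\ell(c_ia)\rfloor \bmod 4k,
$$
where $i<k$ and $\ell$ runs through the forms that define the slabs. Suppose that $a_0,\ldots,a_{k-1}$ have the same color. For each $\ell$ and $i$, the number $\re\ell(c_ia_i - c_ia_0)$ is at distance less than $1/(2k)$ from $2\ZZ$. Since $c$ is balanced, $\re\ell(\sum_i c_ia_i)$ is at distance less than $1/2$ from $2\ZZ$. So $\sum_i c_ia_i$ is in none of the slabs, and hence is not in $V$.

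$(1) \Longrightarrow (4)$: Suppose that $R$ is a centered rational curve in $V$, and let $\varphi$ be a coloring of $\CC^n$ with $q<\omega$ colors. We will find a monochromatic edge. If $k=2$, then Corollary~1.7(b), applied to $R/c_0$ and $Y = \{0\}$, provides one.

Suppose that $k \geq 3$. As no $c_i$ is $0$, there are distinct $b_0,\ldots,b_{k-1} \in \CC^n$ with $\sum_i c_ib_i = 0$. By Gallai's theorem, there is a finite $Y \subseteq \CC^n$ such that every $q$-coloring of $Y$ is constant on some distinct $y_0,\ldots,y_{k-1} \in Y$ with $\sum_i c_iy_i = 0$.

Give each point $a$ the new color $\langle\varphi(a+y) : y \in Y\rangle$. By Corollary~1.7(b), there are $a$ and $v = R(t)/c_0 \notin Y-Y$ such that $a$ and $a+v$ have the same new color. Choose $y_0,\ldots,y_{k-1}$ as above for the coloring $y \mapsto \varphi(a+y)$. The points
$$
a_0 = a + y_0 + v, \quad a_1 = a + y_1, \quad \ldots, \quad a_{k-1} = a + y_{k-1}
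$$
are distinct, $\varphi$ is constant on them, and $\sum_i c_ia_i = c_0v = R(t) \in V$. \qed

\bigskip

The proof shows that each of the conditions (a)--(d) of Lemma~2.1 is equivalent to $\chi(H(V,c))$ being infinite. In particular, finiteness does not depend on $c$, or even on $k$.

When the chromatic number is infinite, its value is given by \cite[Theorems~1.1 \& 2.2]{alg}. For the Cayley graph of a curve, the outcome is especially simple.

\bigskip

{\sc Corollary 2.3}: {\em Let $V \subseteq \CC^n$ be the closure of the image of a rational curve $R$. If $V$ is a line through the origin, then $\chi(G(V)) = 2^{\aleph_0}$. Otherwise, $\chi(G(V)) = \aleph_0$ if $R$ is centered, and $\chi(G(V))$ is finite if it is not.}

\bigskip

{\it Proof}. Every rational curve in $V$ is obtained by composing one birational parametrization of $V$ with a nonconstant rational function. So either all of them are centered or none is, and Theorem~2.2 shows that $\chi(G(V))$ is infinite iff $R$ is centered.

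A line $V$ through the origin induces a complete subgraph of $G(V)$, so then $\chi(G(V)) = 2^{\aleph_0}$. Conversely, suppose that $\chi(G(V))$ is uncountable. By \cite[Corollary~2.4 \& Remark~2.5]{alg}, an algebraic graph that is not countably colorable contains an infinite complete graph. By Ramsey's theorem, and after changing all signs if necessary, there are distinct $a_0,a_1,\ldots$ such that $a_j - a_i \in V$ whenever $i<j$. Let $d = a_1 - a_0$. The irreducible curves $V$ and $V+d$ share the points $a_j - a_0$ for $j \geq 2$, so they are equal. Since $d \in V$, it follows that $V = \CC d$. \qed

\bigskip

For a rational curve in the plane, then, the chromatic number is finite iff the curve misses the origin and each of its branches at infinity has an asymptote that misses the origin. The hyperbola $V_\lambda$ has the asymptotes $x=1$ and $y=1$, and it contains the origin iff $\lambda = 1$. This justifies the first example of the introduction. The curve in the second example passes through the origin at $t=\infty$.

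The next corollary is a counterpart, for finitely many colors, to the decidability theorem of \cite{dec}.

\bigskip

{\sc Corollary 2.4}: {\em There is an algorithm that, given polynomials with algebraic coefficients defining a rationally connected variety $V \subseteq \CC^n$ of positive dimension, decides whether $\chi(H(V,c))$ is finite.}

\bigskip

{\it Proof}. Condition (b) of Lemma~2.1 is expressed by a first-order sentence about the ordered field of reals, and this sentence can be computed from the polynomials. By Tarski's theorem, its truth can be decided. \qed

\bigskip

Because Theorem~1.1 holds over all algebraically closed fields of characteristic $0$, it yields bounds that do not depend on the coefficients of the curve. These carry over to large characteristic.

\bigskip

{\sc Corollary 2.5}: {\em For all positive integers $n,d,q$, there is $B<\omega$ with the following property. Suppose that $L$ is an algebraically closed field whose characteristic is $0$ or exceeds $B$, and that $R \in L(t)^n$ is a centered rational curve whose coordinates have degree at most $d$. Then the graph on $L^n$ that joins $a$ to $a + R(t)$, whenever $R(t)$ is defined and nonzero, has a subgraph with at most $B$ vertices that is not $q$-colorable.}

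\bigskip

{\it Proof}. Suppose that there is a counterexample $L_B,R_B$ for each $B$. Take a nonprincipal ultraproduct. It consists of an algebraically closed field $K$ of characteristic $0$ and some $R \in K(t)^n$. For bounded degree, being nonconstant and being centered are first-order conditions on the coefficients, so $R$ is a centered rational curve. By Corollary~1.7(b) and the De~Bruijn--Erd\H{o}s theorem, the graph of $R$ has a finite subgraph that is not $q$-colorable. By \L o\'s's theorem, the same finite graph is a subgraph of the graph of $R_B$ for arbitrarily large $B$, a contradiction. \qed

\bigskip

The hyperbolas $V_\lambda$ with $\lambda \neq 1$ show that the next corollary would be false for $n=2$.

\bigskip

{\sc Corollary 2.6}: {\em Suppose that $n \geq 3$ and $2 \leq d \leq n$. Let $V \subseteq \CC^n$ be a hypersurface of degree $d$ whose projective closure is smooth and is transverse to the hyperplane at infinity. Then $\chi(H(V,c))$ is infinite for every balanced $c$.}

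\bigskip

{\it Proof}. The variety $V$ is rationally connected. Let $p = p_d + p_{d-1} + \cdots + p_0$ be its equation, with $p_i$ homogeneous of degree $i$. Since $n \geq 3$ and $d \geq 2$, there is $v \neq 0$ such that $p_d(v) = p_{d-1}(v) = 0$. By transversality, there is $w$ such that $\nabla p_d(v) \cdot w \neq 0$.

The expression $x^{d-1}p(v/x + \tau w)$ is a polynomial in $x$ and $\tau$ that reduces to $(\nabla p_d(v) \cdot w)\tau$ at $x=0$. By Hensel's lemma, it has a root $\tau \in x\CC[[x]]$. Then $v/x + \tau w$ is a nonconstant centered $\CC((x))$-point of $V$. Apply Lemma~2.1 and Theorem~2.2. \qed

\bigskip

{\sc Remark 2.7}: The implication $(3) \Longrightarrow (2)$ of Theorem~2.2 holds for every $V$, and so does $(1) \Longrightarrow (4)$. We do not know whether (1) implies (3) without rational connectedness, even for a smooth plane cubic through the origin. Nor do our methods settle the corresponding question for real rational curves in $\RR^n$, since Lemma~1.3 requires all the poles of $F$ to lie in the field.

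\end{document}
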